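\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\DD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unconditional Expansions for Longest Monotone Subsequences]{Unconditional Asymptotic Expansions for Longest Monotone Subsequences of Involutions and Permutations}
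\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove complete asymptotic expansions of the Baik--Rains limit laws for longest monotone subsequences of random involutions, in powers of $n^{-1/3}$ if fixed points are excluded and of $n^{-1/6}$ if they are allowed. The same proof covers random permutations. The expansions hold uniformly over all lengths, with a remainder that decays exponentially in both tails. Every correction term is a linear combination of derivatives of the Tracy--Widom distribution with rational polynomial coefficients. This removes the tameness hypothesis from Bornemann's expansions, proves his linear form hypothesis at all orders, and settles his conjectures on general involutions, on the expected value and on the variance. The de-Poissonization rests on the positivity of Haar measure. The form of the terms comes from loop equations for the Fredholm series of the Airy determinants.
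\end{abstract}

\maketitle

\section{Introduction}

Let $L_n^\boxdot$ be the length of a longest increasing subsequence of a uniformly random involution of $\{1,\dots,n\}$. Let $L_n^\boxslash$ and $L_n^\boxbslash$ be the lengths of a longest increasing and of a longest decreasing subsequence of a uniformly random fixed-point free involution of $\{1,\dots,2n\}$; the latter is always even. We also treat the length $L_n^\square$ of a longest increasing subsequence of a uniformly random permutation of $\{1,\dots,n\}$. Our subject is the behavior, for large $n$, of
\[
p_\varoast(n;l):=\prob(L_n^\varoast\le\sigma l)\qquad(l\in\Z,\ \varoast\in\{\boxslash,\boxbslash,\boxdot,\square\}).
\]
Here and throughout, the case $\varoast$ determines the following parameters:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccc}
\varoast&\sigma&\beta&\kappa&N&\nu&a&b&\delta\\\hline
\boxslash&1&4&2&2n&l-1&1&0&3/2\\
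\boxbslash&2&1&2&2n&2l+1&1&0&0\\
\boxdot&1&1&2&n&l&1&1&-1/2\\
\square&1&2&1&n&l&2&0&1/2
\end{array}
\end{equation}
The scaled length is
\begin{equation}\label{eq:t}
t:=\frac{\nu+b-2\sqrt N}{N^{1/6}}.
\end{equation}
The Tracy--Widom distributions $F_\beta$ are normalized as in \cite{B2}; see Sect.~\ref{sect:gen}. We write $\DD_k$ for the set of differential operators $\sum_{i=1}^k r_i(t)\,\partial^i$ with $r_i\in\Q[t]$.

\subsection*{Prior work}
The limit law $p_\varoast(n;l)=F_\beta(t)+o(1)$ and the convergence of moments are due to Baik, Deift and Johansson \cite{BDJ} for permutations and to Baik and Rains \cite{BR2} for involutions. Borodin and Forrester \cite{BF} related the Poissonized laws to the hard-to-soft edge transition of the Laguerre ensembles. First corrections to the Poissonized laws were found by Baik and Jenkins \cite{BJ} and by Forrester and Mays \cite{FM}. The latter conjectured a correction of order $n^{-1/3}$ for the length distribution itself. De-Poissonization by monotonicity \cite{Joh}, however, gives only the error bound $O(n^{-1/6}\sqrt{\log n})$ for bounded $t$; see \cite[\S1]{B1} and \cite[Thm.~6.1]{B2}. We know of no better unconditional bound.

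Bornemann \cite{B1,B2} expanded the Poissonized laws and worked out what the complete expansions of the length distributions should be. For involutions, his results in \cite{B2} have the following status.
\begin{itemize}
\item The expansion in the fixed-point free cases \cite[Thm.~6.2]{B2} is for bounded $t$. Like its counterpart for permutations in \cite{B1}, it assumes a \emph{tameness hypothesis} on the complex zeros of the generating functions.
\item Beyond the first order, the form of the terms rests on the \emph{linear form hypothesis} \cite[\S3.3.4]{B2}. It says that the $j$-th term of the hard-to-soft edge transition results from applying an operator in $\DD_{2j}$ to the limit.
\item The expansion for general involutions is derived formally \cite[Conj.~6.1]{B2}. The expansions of expected value and variance are conjectures in all three cases \cite[Conjs.~7.1/7.2]{B2}.
\end{itemize}
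For $\beta=2$, Yao and Zhang \cite{YZ} established the kernel expansion of the transition at all orders, and the linear form has been verified for $j\le10$ by computer algebra \cite{B1}. The analogous question at the soft edge is stated as open in \cite[\S2]{B3}. There, Liu, Mao and Zhang \cite{LMZ} have recently obtained expansions of all orders for unitary ensembles, with the linear form for the first term.

\subsection*{The main result}
We prove all of the expansions above without hypotheses and for the whole range of $l$. Thm.~\ref{thm:main} provides operators $\mathcal P_{\varoast,j}\in\DD_j$ such that, for any fixed $m\ge0$ and $K>0$,
\[
p_\varoast(n;l)=F_\beta(t)+\sum_{j=2}^m\mathcal P_{\varoast,j}F_\beta(t)\cdot N^{-j/6}+O\big(N^{-(m+1)/6}e^{-K|t|}\big)
\]
uniformly in $l\in\Z$ as $n\to\infty$. Odd $j$ contribute only if $\varoast=\boxdot$. The weight in the remainder lets us expand the point probabilities and all moments as well (Cor.~\ref{cor:local}, Thm.~\ref{thm:moments}). The linear form hypothesis is proved in Cor.~\ref{cor:linear}, together with its version for $\beta=2$ and its version with a thinning parameter.

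Two limits of scope should be noted. The tameness hypothesis is bypassed, not decided. Also, the remainders are absolute ones, so we make no claim about relative accuracy in the far tails.

\subsection*{The methods}
The generating functions are group integrals \cite{Rains,BR1}, and hence Laplace transforms of real random variables. Such functions have the classical ridge property $|g(s)|\le g(\Re s)$; see \cite[Chap.~7]{Luk}. We observe that this is the only complex information that de-Poissonization needs. The contour integral approach goes back to Jacquet and Szpankowski \cite{JS} and, for the Plancherel measure, to \cite{BOO}. The generalized Poissonization of the case $\boxdot$ is taken from \cite{B2}.

For the linear form we write the hard-edge kernel as a Hankel kernel whose symbol is a quotient of two Gamma functions. The correction terms then become averages of power sums against Cauchy determinants, and integration by parts reduces these to derivatives. Such identities are well known in the theory of matrix models as loop equations or Virasoro constraints; see \cite{EK,HMPN} and, for Fredholm determinants, \cite{ASvM}. The point here is that they are linear and are the same for every term of the Fredholm series.

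\subsection*{Organization of the paper}
Sect.~\ref{sect:gen} collects the exact formulae that we quote and proves the growth bound. Sect.~\ref{sect:h2s} treats the hard-to-soft edge transition, and Sect.~\ref{sect:poisson} the Poissonized distributions. The de-Poissonization theorem is proved in Sect.~\ref{sect:depoisson} and applied in Sect.~\ref{sect:main}. Sect.~\ref{sect:moments} deals with the moments.

\section{The Generating Functions}\label{sect:gen}

\subsection{Group integrals and determinants}
Put $\Phi(s):=as^2/2+bs$ and $e^{\Phi(s)}=\sum_k c_ks^k$. As $n$ runs through $0,1,2,\dots$, the number $aN$ runs through the indices $k$ with $c_k\neq0$. For $l\ge1$, with $p_\varoast(0;l)=1$, define the entire functions
\begin{equation}\label{eq:g}
g_l(s):=\sum_{n=0}^\infty p_\varoast(n;l)\,c_{aN}\,s^{aN},\qquad Q_l(s):=e^{-\Phi(s)}g_l(s).
\end{equation}
If $b=0$, then $Q_l(s)$ is even and is the Poissonized distribution of intensity $as^2/2$. If $b=1$, it is the generalized Poissonization of \cite{B2}. For $s\ge0$ we have $0\le Q_l(s)\le Q_{l+1}(s)\le1$.

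We quote two representations. First, by Rains \cite{Rains} and Baik and Rains \cite{BR1} (see \cite[\S2.2]{B2}),
\begin{equation}\label{eq:group}
g_l(s)=\E\,e^{sX},\qquad
X=\begin{cases}
\tr U,\quad U\in O(l),&\varoast=\boxslash,\\
\tr U,\quad U\in O^-(2l+2),&\varoast=\boxbslash,\\
1+\tr U,\quad U\in O^-(l+1),&\varoast=\boxdot,\\
2\Re\tr U,\quad U\in U(l),&\varoast=\square.
\end{cases}
\end{equation}
Here $U$ is Haar distributed, and $O^-$ is the component of determinant $-1$.

Second, with the kernels $V_\nu(u,v)=\frac12J_\nu(\sqrt{uv})$ and $V_{\Ai}(u,v)=\frac12\Ai(\frac{u+v}2)$, let
\[
D_1(x;\nu;z):=\det(I-zV_\nu)\big|_{L^2(0,x)},\qquad F_1(t;z):=\det(I-zV_{\Ai})\big|_{L^2(t,\infty)}.
\]
Let $D_2$, $F_2$ be the products, and $D_4$, $F_4$ the arithmetic means, of these determinants at $z$ and $-z$. We omit $z$ if $z=1$. The $F_\beta(t)$ are then the Tracy--Widom distributions \cite{FS}, the $D_\beta(x;\nu)$ are hard-edge gap probabilities \cite{DF}, and
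\begin{equation}\label{eq:QD}
Q_l(s)=D_\beta(2s;\nu)\qquad(s>0).
\end{equation}
For this formula see \cite[Thm.~2.1 and \S3]{B2}, which extends results of \cite{BF}; for $\varoast=\square$ see \cite[\S2]{BF}.

\subsection{A bound in the complex plane}

\begin{lemma}\label{lem:ridge}
In all four cases, $|Q_l(s)|\le2e^{a(\Im s)^2/2}$ for all $l\ge1$ and $s\in\C$.
\end{lemma}

\begin{proof}
Let $x=\Re s$. Since $X$ in \eqref{eq:group} is real, $|g_l(s)|\le g_l(x)$. If $x\ge0$ or $b=0$, then $g_l(x)\le e^{\Phi(x)}$ by \eqref{eq:g}. For $\varoast=\boxdot$ and $x<0$ we use this bound for the case $\boxslash$ and get
\[
g_l(x)=e^x\,\E_{O^-(l+1)}e^{x\tr U}\le2e^x\,\E_{O(l+1)}e^{x\tr U}\le2e^{x+x^2/2}=2e^{\Phi(x)}.
\]
Finally, $\Phi(x)-\Re\Phi(s)=a(\Im s)^2/2$.
\end{proof}

\section{Expansion of the Hard-to-Soft Edge Transition}\label{sect:h2s}

In this section $\nu$ is a large real number and $h:=2^{-1/3}\nu^{-2/3}$. As in \eqref{eq:table}, $\kappa=2$ for $\beta=1,4$ and $\kappa=1$ for $\beta=2$. We use the logarithmic scaling $x=\nu e^{-h\tau}$.

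\begin{theorem}\label{thm:h2s}
Let $\beta\in\{1,2,4\}$. There are operators $\mathcal G_j\in\DD_{2j}$, depending only on $j$ and $\kappa$, such that for any fixed $m\ge0$, $K>0$ and $z\in[-1,1]\setminus\{0\}$
\begin{equation}\label{eq:h2s}
D_\beta(\nu e^{-h\tau};\nu;z)=F_\beta(\tau;z)+\sum_{j=1}^mh^j\,\mathcal G_jF_\beta(\tau;z)+O\big(h^{m+1}e^{-K|\tau|}\big),
\end{equation}
uniformly in $\tau\in\R$ as $\nu\to\infty$. Moreover,
\begin{equation}\label{eq:Fdecay}
F_\beta(\tau;z)-\mathbf 1_{\tau>0}=O(e^{-K|\tau|}),\qquad\partial_\tau^kF_\beta(\tau;z)=O(e^{-K|\tau|})\quad(k\ge1).
\end{equation}
If $\tau$ is bounded from below, \eqref{eq:h2s} also holds uniformly for bounded $z\in\C$. The first two operators are
\begin{equation}\label{eq:G12}
\begin{aligned}
\mathcal G_1&=-\frac{\tau^2}5\partial-\frac\kappa5\partial^2,\\
\mathcal G_2&=\Big(\frac{7\kappa-5}{175}+\frac{26\tau^3}{525}\Big)\partial+\Big(\frac{\tau^4}{50}-\frac{16\kappa\tau}{175}\Big)\partial^2+\frac{\kappa\tau^2}{25}\partial^3+\frac{\kappa^2}{50}\partial^4.
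\end{aligned}
\end{equation}
\end{theorem}

\begin{corollary}[Linear form]\label{cor:linear}
There are operators $\mathcal E_j\in\DD_{2j}$, depending only on $j$ and $\kappa$, such that for fixed $t\in\R$, $z\in\C$ and $m\ge 0$
\[
D_\beta\big(\nu(1-ht);\nu;z\big)=F_\beta(t;z)+\sum_{j=1}^mh^j\,\mathcal E_jF_\beta(t;z)+O(h^{m+1}).
\]
\end{corollary}

\begin{proof}
Insert $\tau=-h^{-1}\log(1-ht)=t+ht^2/2+h^2t^3/3+\cdots$ into \eqref{eq:h2s} and expand at $t$. Each additional derivative comes with at least one factor $h$.
\end{proof}

For $\beta=1$ and $z=\pm1$ this is the linear form hypothesis of \cite{B2}, together with the conjecture made there that both signs have the same coefficients. The case of general $z$ is discussed in \cite[App.~D.3]{B2}. From \eqref{eq:G12} we get $\mathcal E_1=\frac{3t^2}{10}\partial-\frac\kappa5\partial^2$ and
\[
\mathcal E_2=\frac{7\kappa-5+32t^3}{175}\partial+\Big(\frac{9t^4}{200}-\frac{16\kappa t}{175}\Big)\partial^2-\frac{3\kappa t^2}{50}\partial^3+\frac{\kappa^2}{50}\partial^4,
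\]
which for $\kappa=2$ agree with \cite[Thm.~3.1]{B2}.

The rest of the section proves Thm.~\ref{thm:h2s}. The case $\beta=4$ follows from $\beta=1$ by linearity, so we assume $\beta\in\{1,2\}$.

\subsection{Kernel expansions}
The substitution $u\mapsto\nu e^{-h(\tau+2u)}$ maps $(0,\infty)$ onto $(0,x)$. It shows that $V_\nu$ on $L^2(0,x)$ is unitarily equivalent to the operator $H_\nu$ on $L^2(0,\infty)$ with kernel
\[
A_\nu(\tau+u+v),\qquad A_\nu(u):=h\nu e^{-hu}J_\nu(\nu e^{-hu}).
\]
Likewise, $V_{\Ai}$ on $L^2(\tau,\infty)$ is equivalent to the operator $H_\infty$ with kernel $\Ai(\tau+u+v)$. Weber's integral \cite[Eq.~(10.22.43)]{NIST} gives, with absolute convergence for $h/2<\Re\zeta<h(\nu+1)$,
\[
w_\nu(\zeta):=\int_{-\infty}^\infty A_\nu(u)e^{\zeta u}\,du=\Big(\frac\nu2\Big)^{\zeta/h}\,\frac{\Gamma\big(\frac{\nu+1}2-\frac\zeta{2h}\big)}{\Gamma\big(\frac{\nu+1}2+\frac\zeta{2h}\big)}.
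\]
Fix $c>0$ and let $\mathcal C=c+i\R$. For $w\in L^1(\mathcal C)$, let $H[w]$ be the operator with kernel
\[
\frac1{2\pi i}\int_{\mathcal C}w(\zeta)e^{-\zeta(\tau+u+v)}\,d\zeta.
\]
The rank one kernel $e^{-\zeta(u+v)}$ has trace norm $1/(2c)$. Hence $H[w]$ is trace class, with
\begin{equation}\label{eq:tracenorm}
\|H[w]\|_1\le\frac{e^{-c\tau}}{4\pi c}\,\|w\|_{L^1(\mathcal C)}\qquad(\tau\in\R).
\end{equation}
We have $H_\infty=H[e^{\zeta^3/3}]$. By Fourier inversion and the next lemma, $H_\nu=H[w_\nu]$ for large $\nu$.

\begin{lemma}\label{lem:symbol}
There are odd polynomials $\theta_j\in\Q[\zeta]$ of degree $2j+3$, starting with
\[
\theta_1=\frac{\zeta^5}5,\qquad\theta_2=\frac{4\zeta^7}{21}-\frac\zeta3,
\]
such that the polynomials $W_j$ defined by $\sum_{j\ge0}h^jW_j=\exp\sum_{j\ge1}h^j\theta_j$ satisfy, for any fixed $c>0$ and $m\ge0$,
\[
\Big\|w_\nu-e^{\zeta^3/3}\sum_{j=0}^mh^jW_j\Big\|_{L^1(\mathcal C)}=O(h^{m+1}).
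\]
\end{lemma}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$ and $\Psi(\xi):=\psi\big(\frac12+\frac\nu2(1+\xi\sqrt{2h})\big)-\log\frac\nu2$. Note that $\nu/2=(2h)^{-3/2}$. Stirling's series \cite[\S5.11]{NIST} gives, uniformly for $|\Re\xi|\le c$,
\begin{equation}\label{eq:stirling}
\Psi(\xi)\sim\log\big(1+\xi\sqrt{2h}\big)-\sum_{k\ge1}\frac{B_{2k}(1/2)}{2k}\,\frac{(2h)^{3k}}{(1+\xi\sqrt{2h})^{2k}},
\end{equation}
where the $B_{2k}$ are the Bernoulli polynomials.

Write $\zeta=c+iy$ and first let $|y|\le h^{-1/6}$. Insert \eqref{eq:stirling} into
\[
\log w_\nu(\zeta)=-\frac1{2h}\int_{-\zeta}^\zeta\Psi(\xi)\,d\xi
\]
and expand in the small quantity $\xi\sqrt{2h}$. Its odd powers integrate to zero, and we obtain
\[
\log w_\nu(\zeta)=\frac{\zeta^3}3+\sum_{j=1}^mh^j\theta_j(\zeta)+O\big(h^{m+1}|\zeta|^{2m+5}\big)
\]
with $\theta_j$ as stated. Since $h|\zeta|^5\to0$, exponentiation leaves the error $O(h^{m+1}|\zeta|^{5m+5}e^{-cy^2})$. Its integral is $O(h^{m+1})$.

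For arbitrary $y$, the identity $|\Gamma(\bar Z)|=|\Gamma(Z)|$ and \eqref{eq:stirling} give
\[
\log|w_\nu(\zeta)|=-\frac1{2h}\int_{-c}^c\Re\Psi(\xi+iy)\,d\xi
=-\frac1{2h}\int_0^c\log\big|(1+iy\sqrt{2h})^2-2h\xi^2\big|\,d\xi+O(h^2).
\]
The modulus under the logarithm is at least $(1+2hy^2)(1-2hc^2)$. Therefore
\[
w_\nu(\zeta)=O\big((1+2hy^2)^{-c/(2h)}\big).
\]
For $|y|\ge h^{-1/6}$, splitting the exponent into two halves bounds this by $O\big(e^{-ch^{-1/3}/4}/(1+y^2)\big)$. So this part of $\mathcal C$ contributes less than any power of $h$. The same is true for the functions $e^{\zeta^3/3}W_j$.
\end{proof}

The operators $R_j:=H[e^{\zeta^3/3}W_j]$ do not depend on $c$. By \eqref{eq:tracenorm}, for each fixed $c>0$ and uniformly in $\tau\in\R$,
\begin{equation}\label{eq:opexp}
\Big\|H_\nu-H_\infty-\sum_{j=1}^mh^jR_j\Big\|_1=O(h^{m+1}e^{-c\tau}),\qquad\|R_j\|_1+\|\partial_\tau^kH_\infty\|_1=O(e^{-c\tau}).
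\end{equation}
The lemma also shows that $A_\nu\to\Ai$ locally uniformly.

\subsection{Proof of the general form of the expansion}
The bounds \eqref{eq:opexp} grow as $\tau\to-\infty$. The next lemma compensates for this.

\begin{lemma}\label{lem:det}
Let $H$ and $R$ be trace class, with $H$ self-adjoint and $\|H\|\le1$. Then
\[
|\det(I-H-R)|\le\exp\big(-\tr H-\tfrac14\tr H^2+4\|R\|_1\big).
\]
In particular, the $k$-th Fr\'echet derivative of $\det(I-\,\cdot\,)$ at $H$, with respect to the trace norm, has norm at most $\exp(4k-\tr H-\frac14\tr H^2)$.
\end{lemma}

\begin{proof}
Let $G=\exp(H+H^2/4)$, so that $\|G\|\le e^{5/4}<4$. On $[-1,1]$ the function $(1-\lambda)e^{\lambda+\lambda^2/4}$ is non-negative and has its maximum $1$ at $\lambda=0$. Hence $G(I-H)$ is a contraction. Let $s_i$ be the singular values of $GR$. Hadamard's inequality, in an orthonormal eigenbasis of $|GR|$, gives
\[
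\det G\cdot|\det(I-H-R)|=|\det(G(I-H)-GR)|\le\prod_i(1+s_i)\le e^{4\|R\|_1}.
\]
This is the first assertion. The second follows from Cauchy's estimate on the unit polydisc in $k$ directions of trace norm one.
\end{proof}

Let $\Delta(H):=\det(I-zH)$ for $\beta=1$ and $\Delta(H):=\det(I-zH)\det(I+zH)$ for $\beta=2$. Fix $z\in[-1,1]\setminus\{0\}$, and put $H^\vartheta:=(1-\vartheta)H_\infty+\vartheta H_\nu$ for $0\le\vartheta\le1$. We claim that, for any fixed $k\ge0$ and $K'>0$,
\begin{equation}\label{eq:frechet}
\|\Delta^{(k)}(H^\vartheta)\|=O\big(e^{-K'\max(-\tau,0)}\big),
\end{equation}
uniformly in $\tau$ and $\vartheta$ as $\nu\to\infty$. This follows from Lemma~\ref{lem:det} and three facts.

(i) $\|H^\vartheta\|\le1$. Indeed, $V_\nu$ on $L^2(0,\infty)$ is the unitary Hankel transform, written in squared variables. So $\|H_\nu\|\le1$, and $\|H_\infty\|\le1$ follows in the limit.

(ii) $\tr H^\vartheta$ is bounded. We have $\tr H_\nu=\frac12\int_0^xJ_\nu$. The areas of the successive arches of $J_\nu$ decrease \cite{Cooke}, so this integral lies between $0$ and its value at the first zero $x=j_{\nu,1}$. Since $j_{\nu,1}=\nu+O(\nu^{1/3})$ by \cite[Eq.~(10.21.40)]{NIST}, that zero corresponds to a bounded $\tau$, where \eqref{eq:opexp} bounds the trace. The bound passes to $H_\infty$.

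(iii) $\tr(H^\vartheta)^2$ is large. With $A=(1-\vartheta)\Ai+\vartheta A_\nu$ and $\tau\le-T<0$,
\[
\tr(H^\vartheta)^2=\int_\tau^\infty(u-\tau)A(u)^2\,du\ge(|\tau|-T)\int_{-T}^0A(u)^2\,du.
\]
Because $\int_{-\infty}^0\Ai^2=\infty$, the last integral exceeds $4K'/z^2$ if first $T$ and then $\nu$ are taken large.

Now apply Taylor's formula of order $m$ to $\vartheta\mapsto\Delta(H^\vartheta)$ and insert \eqref{eq:opexp}. By \eqref{eq:frechet},
\[
\Delta(H_\nu)=\sum_{j=0}^mh^jG_j(\tau;z)+O\Big(h^{m+1}e^{-K'\max(-\tau,0)}\big(e^{-c\tau}+e^{-(m+1)c\tau}\big)\Big),
\]
where $G_0=F_\beta$ and, with $[\alpha^j]$ denoting a Taylor coefficient,
\begin{equation}\label{eq:Gj}
G_j(\tau;z)=[\alpha^j]\,\Delta\Big(H\Big[e^{\zeta^3/3}\sum_{i=0}^m\alpha^iW_i\Big]\Big).
\end{equation}
The choice $c=K$, $K'=(m+2)K$ gives the remainder in \eqref{eq:h2s}. The bounds \eqref{eq:Fdecay} follow from \eqref{eq:opexp}, \eqref{eq:frechet}, the chain rule and $\Delta(0)=1$. If $\tau$ is bounded from below, all operators stay bounded in trace norm. The derivatives of $\Delta$ are then bounded for bounded $z\in\C$, and the same argument applies.

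It remains to prove that $G_j=\mathcal G_jF_\beta$.

\subsection{Functional form of the expansion terms}
Insert the contour integral for the kernel of $H[w]$ into the Fredholm series and integrate over $(0,\infty)$. With $d\mu(\zeta)=w(\zeta)e^{-\tau\zeta}\,d\zeta/(2\pi i)$ this gives
\begin{equation}\label{eq:fredholm}
\begin{aligned}
\det(I-zH[w])&=\sum_{r\ge0}\frac{(-z)^r}{r!}\int_{\mathcal C^r}\det\Big(\frac1{\zeta_i+\zeta_j}\Big)\prod_{i=1}^rd\mu(\zeta_i),\\
\det(I-z^2H[w]^2)&=\sum_{r\ge0}\frac{(-z^2)^r}{r!^2}\int_{\mathcal C^{2r}}\det\Big(\frac1{\zeta_i+\eta_j}\Big)^2\prod_{i=1}^rd\mu(\zeta_i)\,d\mu(\eta_i).
\end{aligned}
\end{equation}
In the second formula we have symmetrized in the $\eta_i$.

Fix $r\ge1$ and let $\Omega$ be the determinantal factor of the integrand. We evaluate it by Cauchy's formula and define power sums $T_k$ as follows.
\begin{itemize}
\item For $\beta=1$ put $x_i=\zeta_i$. Then
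\[
\Omega=\prod_i\frac1{2x_i}\prod_{i<j}\Big(\frac{x_i-x_j}{x_i+x_j}\Big)^2,\qquad T_k:=\sum_ix_i^k\quad(k\text{ odd}),\qquad T_k:=0\quad(k\text{ even}).
\]
We call the odd indices $k\ge1$ admissible.
\item For $\beta=2$ put $x_i=\zeta_i$, $e_i=1$ and $x_{r+i}=-\eta_i$, $e_{r+i}=-1$. Then
\[
\Omega=\prod_{i<j}(x_i-x_j)^{2e_ie_j},\qquad T_k:=\sum_ie_ix_i^k.
\]
We call all indices $k\ge1$ admissible.
\end{itemize}
In both cases $T_0=0$. For a polynomial $f$ in the admissible $T_k$, let $\langle f\rangle$ be the integral of $f\,\Omega\,e^{T_3/3-\tau T_1}$ over $\mathcal C^r$ or $\mathcal C^{2r}$, respectively.

\begin{lemma}[Loop equations]\label{lem:loop}
We have $\langle T_1f\rangle=-\partial_\tau\langle f\rangle$ and, for admissible $k\ge2$,
\begin{equation}\label{eq:loop}
\langle T_kf\rangle=\tau\langle T_{k-2}f\rangle-\kappa\sum_{\substack{i,j\ge1\\i+j=k-3}}\langle T_iT_jf\rangle-\sum_{i\ge1}i\,\Big\langle T_{i+k-3}\frac{\partial f}{\partial T_i}\Big\rangle.
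\end{equation}
\end{lemma}

\begin{proof}
The first identity is clear. Let $d=k-3\ge-1$. The integrand has no poles on the contours and has Gaussian decay, so
\begin{equation}\label{eq:parts}
\int\sum_i\frac\partial{\partial x_i}\Big(x_i^{d+1}f\,\Omega\,e^{T_3/3-\tau T_1}\Big)=0.
\end{equation}
The vector field $\sum_ix_i^{d+1}\partial_{x_i}$ maps an admissible $T_j$ to $jT_{j+d}$. Thus it maps the exponent to $T_k-\tau T_{k-2}$. It remains to compute $\Omega^{-1}\sum_i\partial_{x_i}(x_i^{d+1}\Omega)$. For $\beta=1$ the number $d$ is even, and this expression is
\[
d\sum_ix_i^d+2\sum_{i<j}\bigg(\frac{x_i^{d+1}-x_j^{d+1}}{x_i-x_j}-\frac{x_i^{d+1}+x_j^{d+1}}{x_i+x_j}\bigg)=2\sum_{\substack{0<u<d\\u\text{ odd}}}T_uT_{d-u}.
\]
For $\beta=2$ it is
\[
(d+1)\sum_ix_i^d+2\sum_{i<j}e_ie_j\frac{x_i^{d+1}-x_j^{d+1}}{x_i-x_j}=\sum_{u=0}^dT_uT_{d-u}.
\]
Since $T_0=0$, \eqref{eq:parts} is \eqref{eq:loop}.
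\end{proof}

We give a monomial $T_{k_1}\cdots T_{k_u}$ the \emph{degree} $\sum_ik_i$ and the \emph{weight} $\sum_i(k_i+3)/4$.

\begin{lemma}\label{lem:reduce}
For each non-constant monomial $f$ of weight at most $d$ there is an operator $\mathcal D_f\in\DD_d$, independent of $r$, such that $\langle f\rangle=\mathcal D_f\langle1\rangle$.
\end{lemma}

\begin{proof}
We use induction on the degree. The monomial $T_1^u$ has weight $u$, and $\langle T_1^u\rangle=(-\partial)^u\langle1\rangle$. Any other non-constant monomial has a factor $T_k$ with $k\ge2$, to which we apply \eqref{eq:loop}. Each monomial on the right hand side is zero, or is non-constant with smaller degree and no larger weight. The coefficients lie in $\Z[\tau]$ and do not involve $r$.
\end{proof}

Let $\Theta_i$ be obtained from $\theta_i$ by replacing each $\zeta^k$ by $T_k$. As $\theta_i$ is odd, $\Theta_i$ is the sum of the values of $\theta_i$ at all integration variables in \eqref{eq:fredholm}. The function in \eqref{eq:Gj} is entire in $(\alpha,z)$, so we may extract coefficients in either order. Hence the power series of $G_j$ in $z$ arises from that of $F_\beta$ by replacing, for each $r\ge1$, the integral $\langle1\rangle$ by $\langle f_j\rangle$, where
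\[
f_j:=[\alpha^j]\exp\sum_{i\ge1}\alpha^i\Theta_i,
\]
and by dropping the constant term. The terms of $\Theta_i$ have weight at most $(2i+6)/4\le2i$. So $f_j$ is a rational combination of non-constant monomials of weight at most $2j$. Lemma~\ref{lem:reduce} provides one operator $\mathcal G_j\in\DD_{2j}$ with $\langle f_j\rangle=\mathcal G_j\langle1\rangle$ for all $r\ge1$. Since $\mathcal G_j$ annihilates constants, $G_j=\mathcal G_jF_\beta$.

Finally, $f_1=T_5/5$ and $f_2=T_5^2/50+4T_7/21-T_1/3$, and Lemma~\ref{lem:loop} yields
\begin{gather*}
\mathcal D_{T_3}=-\tau\partial,\qquad\mathcal D_{T_5}=-\tau^2\partial-\kappa\partial^2,\qquad\mathcal D_{T_7}=-(\tau^3+4)\partial-3\kappa\tau\partial^2,\\
\mathcal D_{T_5^2}=(12\tau^3+20+2\kappa)\partial+(\tau^4+24\kappa\tau)\partial^2+2\kappa\tau^2\partial^3+\kappa^2\partial^4.
\end{gather*}
This gives \eqref{eq:G12} and completes the proof of Thm.~\ref{thm:h2s}.\qed

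\section{Expansion of the (Generalized) Poissonized Distributions}\label{sect:poisson}

We return to the parameters \eqref{eq:table} and \eqref{eq:t}, and write
\[
\rho:=\sqrt N,\qquad\eps:=N^{-1/6}=\rho^{-1/3}.
\]

\begin{lemma}\label{lem:poisson}
Fix $m\ge0$ and $K>0$, and let $n\to\infty$.
\begin{itemize}
\item[I.] Uniformly for $|t|\le\log^2N$ and real $y$ with $|y|\le\log N$,
\begin{equation}\label{eq:Qexp}
Q_l(\rho+y)=F_\beta(t)+\sum_{j=1}^m\eps^j\,\mathcal Q_j(y)F_\beta(t)+O(\eps^m).
\end{equation}
Here $\mathcal Q_j(y)$ is a polynomial in $y$ with coefficients in $\DD_j$, which depends only on $j$, $\kappa$ and $b$. If $b=0$, then $\mathcal Q_j(-y)=(-1)^j\mathcal Q_j(y)$.
\item[II.] Uniformly for $l\ge1$, we have $Q_l(\rho)=\mathbf 1_{t>0}+O(e^{-K|t|})$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega:=\nu/(2\rho)=1+(t-b\eps)\eps^2/2$. By \eqref{eq:QD}, Thm.~\ref{thm:h2s} applies to $Q_l(\rho+y)$ with
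\[
h=\frac{\eps^2}2\,\omega^{-2/3},\qquad\tau=\frac{2\omega^{2/3}}{\eps^2}\log\frac\omega{1+y\eps^3}.
\]

I. Both $h$ and $\tau$ are power series in $\eps$ with coefficients in $\Q[t,y]$. With $y_*:=2y+b$ they begin
\begin{equation}\label{eq:htau}
h=\frac{\eps^2}2-\frac{t\eps^4}6+\cdots,\qquad\tau=t-y_*\eps+\frac{t^2}{12}\eps^2+\frac{t(b-2y_*)}6\eps^3+\cdots.
\end{equation}
By \eqref{eq:Fdecay}, all derivatives of $F_\beta$ and of the $\mathcal G_iF_\beta$ are bounded on $\R$. Taylor expansion of \eqref{eq:h2s} at $t$ therefore gives \eqref{eq:Qexp}, with a remainder bounded by $\eps^{m+1}$ times a power of $\log N$. With $\mathcal G_0=1$, the operator $h^i(\tau-t)^k\partial^k\mathcal G_i$ has order at most $2i+k$ and is divisible by $\eps^{2i+k}$. This bounds the order of $\mathcal Q_j$. If $b=0$, then $h$ and $\tau$ are invariant under $(\eps,y)\mapsto(-\eps,-y)$, which gives the parity.

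II. Let $y=0$; we may assume $|t|\ge1$. If $1/2\le\omega\le2$, then $\tau/t$ lies between two positive constants. The claim then follows from \eqref{eq:h2s} with $m=0$ and from \eqref{eq:Fdecay}.

If $\omega<1/2$, let $l'$ be the least index for which $\omega\ge1/2$. Its scaled length satisfies $t'\le t/4<0$, and $0\le Q_l(\rho)\le Q_{l'}(\rho)$. So the previous case applies.

If $\omega>2$, then $|J_\nu(u)|\le(u/2)^\nu/\nu!\le(e/4)^\nu$ for $0\le u\le2\rho$. Hadamard's bound on the Fredholm series gives $Q_l(\rho)=1+O(\nu(e/4)^\nu)$. This suffices because $0<t\le\nu\eps$.
\end{proof}

From \eqref{eq:G12} and \eqref{eq:htau} we read off
\begin{equation}\label{eq:Q123}
\mathcal Q_1=-y_*\partial,\qquad\mathcal Q_2=-\frac{t^2}{60}\partial+\Big(\frac{y_*^2}2-\frac\kappa{10}\Big)\partial^2,\qquad\mathcal Q_3=\frac{bt}6\partial+(\text{terms odd in }y_*).
\end{equation}

\section{Generalized De-Poissonization}\label{sect:depoisson}

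On the circle $s=\rho e^{i\phi}$ put $y=s-\rho$ and $k(\phi):=e^{\Phi(s)-\Phi(\rho)-iaN\phi}$. For a polynomial $\Pi$ let
\[
\Lambda(\Pi):=\int_{-\pi/2}^{\pi/2}\Pi(y)\,k(\phi)\,d\phi\bigg/\int_{-\pi/2}^{\pi/2}k(\phi)\,d\phi.
\]
We record some elementary estimates. First,
\begin{equation}\label{eq:k}
|k(\phi)|=e^{-a(\Im s)^2-b(\rho-\Re s)}.
\end{equation}
On the right half of the circle we have $|\Im s|\ge|y|/\sqrt2$ and $|\Im s|\ge2\rho|\phi|/\pi$. Substituting $\phi=u/\rho$ and using dominated convergence, we get
\begin{equation}\label{eq:denominator}
\rho\int_{-\pi/2}^{\pi/2}k(\phi)\,d\phi\to\int_{-\infty}^\infty e^{-au^2+ibu}\,du>0,\qquad\Lambda(y^j)=O(1).
\end{equation}
The left half of the circle repeats the right half if $b=0$, because $aN$ is then even. If $b=1$, then $|k|\le e^{-\rho}$ on the left half. In particular, by Cauchy's formula,
\begin{equation}\label{eq:mass}
c_{aN}\,\rho^{aN}e^{-\Phi(\rho)}\asymp\rho^{-1}.
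\end{equation}

Apart from the bound of Lemma~\ref{lem:ridge}, the following theorem uses $Q$ only on a short real interval.

\begin{theorem}\label{thm:depoisson}
Fix $B,C>0$. Let $Q$ be an entire function with $|Q(s)|\le2e^{a(\Im s)^2/2}$, which is even if $b=0$. Let $\Pi$ be a polynomial whose degree and coefficients are bounded by $C$, and suppose that
\begin{equation}\label{eq:realapprox}
|Q(\rho+y)-\Pi(y)|\le C\rho^{-35(B+1)}\qquad(-\log\rho\le y\le\log\rho).
\end{equation}
Then, as $n\to\infty$ and uniformly in $Q$ and $\Pi$,
\[
\frac{[s^{aN}]\,e^{\Phi(s)}Q(s)}{[s^{aN}]\,e^{\Phi(s)}}=\Lambda(\Pi)+O(\rho^{-B}).
\]
\end{theorem}

\begin{proof}
The left hand side is $\int Q(s)k\,d\phi/\int k\,d\phi$, taken over the full circle. If $b=0$, we may restrict both integrals to the right half. If $b=1$, doing so changes them by $O(e^{-\rho})$, by \eqref{eq:k}. Put $R(y):=Q(\rho+y)-\Pi(y)$. In view of \eqref{eq:denominator} it suffices to show that
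\begin{equation}\label{eq:goal}
k(\phi)R(y)=O(\rho^{-B-1})\qquad(|\phi|\le\pi/2).
\end{equation}
Let $Y:=2\sqrt{(B+1)\log\rho}$. By \eqref{eq:k} and $a\ge1$ we have $|k|\le e^{-|y|^2/2}$ and $|kQ|\le2e^{-|y|^2/4}$. This proves \eqref{eq:goal} for $|y|\ge Y$.

On the complex disc $|y|\le2Y$ we have $R=O(e^{2aY^2})=O(\rho^{16(B+1)})$. On its real diameter, \eqref{eq:realapprox} applies once $2Y\le\log\rho$. Seen from a point $y$ of the upper or lower half disc, the diameter has harmonic measure
\[
1-\frac2\pi\Big|\arg\frac{2Y+y}{2Y-y}\Big|.
\]
For $|y|\le Y$ this is at least $1-\frac4\pi\arctan\frac12>\frac13$. The two-constants theorem, that is, the maximum principle for $\log|R|$, now gives
\[
R(y)=O\big(\rho^{-\frac13\cdot35(B+1)+\frac23\cdot16(B+1)}\big)=O(\rho^{-B-1})\qquad(|y|\le Y).
\]
Since $|k|\le1$, the proof of \eqref{eq:goal} is complete.
\end{proof}

\begin{lemma}\label{lem:lambda}
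Each $\lambda_j:=\Lambda(y^j)$ has an asymptotic expansion $\sum_{i\ge0}\lambda_{j,i}\,\rho^{-i}$ with rational coefficients that depend only on $a$ and $b$. If $b=0$, then $\lambda_{j,i}=0$ whenever $i+j$ is odd.
\end{lemma}

\begin{proof}
We have $-i\partial_\phi(y^jk)=\big(jsy^{j-1}+(as^2+bs-a\rho^2)y^j\big)k$. Integrate over $|\phi|\le\pi/2$ and insert $s=\rho+y$. Up to exponentially small boundary terms,
\begin{equation}\label{eq:recursion}
2a\lambda_{j+1}+b\lambda_j+j\lambda_{j-1}=-\rho^{-1}\big(a\lambda_{j+2}+b\lambda_{j+1}+j\lambda_j\big)\qquad(j\ge0).
\end{equation}
Suppose that all $\lambda_j$ have expansions as asserted with remainder $O(\rho^{-i})$. For $i=0$ this is \eqref{eq:denominator}. Then the right hand side is known up to $O(\rho^{-i-1})$. Induction on $j$, starting from $\lambda_0=1$, gives the expansions with remainder $O(\rho^{-i-1})$. The recursion preserves rationality and, for $b=0$, the parity.
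\end{proof}

Since $ab=b$ in \eqref{eq:table}, the leading order of \eqref{eq:recursion} gives for $y_*=2y+b$
\begin{equation}\label{eq:ystar}
\Lambda(y_*)=O(\eps^3),\qquad\Lambda(y_*^2)=-\frac2a+O(\eps^3),\qquad\Lambda(y_*^3)=O(\eps^3).
\end{equation}

\section{Expansions of the Length Distributions}\label{sect:main}

\subsection{Expansions of distributions}
Let $\gamma:=\kappa/10+1/a$. Thus $\gamma=6/5$ in the three involution cases and $\gamma=3/5$ for permutations.

\begin{theorem}\label{thm:main}
Let $\varoast\in\{\boxslash,\boxbslash,\boxdot,\square\}$, with the parameters \eqref{eq:table} and the scaled length \eqref{eq:t}. There are operators $\mathcal P_{\varoast,j}\in\DD_j$ such that, for any fixed $m\ge0$ and $K>0$,
\begin{equation}\label{eq:main}
p_\varoast(n;l)=F_\beta(t)+\sum_{j=1}^m\mathcal P_{\varoast,j}F_\beta(t)\cdot N^{-j/6}+O\big(N^{-(m+1)/6}e^{-K|t|}\big),
\end{equation}
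uniformly in $l\in\Z$ as $n\to\infty$. We have $\mathcal P_{\boxslash,j}=\mathcal P_{\boxbslash,j}$ for all $j$, and $\mathcal P_{\varoast,j}=0$ for odd $j$ unless $\varoast=\boxdot$. The first operators are
\begin{equation}\label{eq:P123}
\mathcal P_{\varoast,1}=0,\qquad\mathcal P_{\varoast,2}=-\frac{t^2}{60}\partial-\gamma\,\partial^2,\qquad\mathcal P_{\varoast,3}=\frac{bt}6\partial.
\end{equation}
\end{theorem}

\begin{proof}
In the formal series $\sum_{j\ge1}\eps^j\mathcal Q_j(y)$ replace each power $y^k$ by $\sum_i\lambda_{k,i}\,\eps^{3i}$. Define $\mathcal P_{\varoast,j}$ as the coefficient of $\eps^j$ in the result. It lies in $\DD_j$ and depends only on $j$, $\kappa$, $a$ and $b$. If $b=0$, only even powers of $\eps$ occur, by the parity statements of Lemmas~\ref{lem:poisson} and~\ref{lem:lambda}. Formula \eqref{eq:P123} follows from \eqref{eq:Q123} and \eqref{eq:ystar}. Let $r_m$ be the remainder in \eqref{eq:main}.

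\emph{Step 1: the central range.} Let $|t|\le\log^2N$. Put $B=(m+1)/3$, choose an integer $m'\ge105(B+1)$, and let
\[
\Pi(y):=F_\beta(t)+\sum_{j=1}^{m'}\eps^j\,\mathcal Q_j(y)F_\beta(t).
\]
By \eqref{eq:Fdecay}, the degree and the coefficients of $\Pi$ are bounded. Lemmas~\ref{lem:ridge} and~\ref{lem:poisson}.I show that Thm.~\ref{thm:depoisson} applies to $Q_l$ and $\Pi$. Hence $p_\varoast(n;l)=\Lambda(\Pi)+O(\eps^{m+1})$, and Lemma~\ref{lem:lambda} gives
\begin{equation}\label{eq:r1}
r_m=O(\eps^{m+1}).
\end{equation}

\emph{Step 2: the tails.} For $l\ge1$, both $g_l$ and $e^\Phi-g_l$ have non-negative Taylor coefficients. Keeping only the term of index $aN$ and using \eqref{eq:mass}, we get
\[
p_\varoast(n;l)=O\big(\rho\,Q_l(\rho)\big),\qquad1-p_\varoast(n;l)=O\big(\rho\,(1-Q_l(\rho))\big).
\]
For $l\le0$ we have $p_\varoast(n;l)=0$ and $t<0$. By Lemma~\ref{lem:poisson}.II and \eqref{eq:Fdecay}, it follows that
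\begin{equation}\label{eq:r2}
r_m=O(\eps^{-3}e^{-2K|t|})\qquad(l\in\Z).
\end{equation}
In particular, \eqref{eq:r1} also holds for $|t|>\log^2N$.

\emph{Step 3: interpolation.} Apply \eqref{eq:r1} and \eqref{eq:r2} with $2m+4$ in place of $m$ and take the geometric mean. This gives $r_{2m+4}=O(\eps^{m+1}e^{-K|t|})$. By \eqref{eq:Fdecay}, the difference $r_m-r_{2m+4}$ obeys the same bound.
\end{proof}

The theorem determines the exact rate of convergence in all four cases:
\[
\lim_{n\to\infty}N^{1/3}\sup_l|p_\varoast(n;l)-F_\beta(t)|=\max_{u\in\R}\Big|\frac{u^2}{60}F_\beta'(u)+\gamma F_\beta''(u)\Big|.
\]
The maximum is positive, since the function under the modulus has a positive integral.

\begin{remark}\label{rem:jasz}
In the notation of \cite[Thm.~6.2, Conj.~6.1]{B2}, we have $F_{\boxdot,j}=\mathcal P_{\boxdot,j}F_1$, and $F_{\varoast,j}=\mathcal P_{\varoast,2j}F_\beta$ in the fixed-point free cases. Indeed, by Cauchy's formula the coefficients of the Jasz expansions of \cite[\S5.2]{B2} are, up to exponentially small terms, the numbers $\Lambda(v^j/j!)$. Here $v=y+\frac12$ if $b=1$, and $v=as^2/2-n=a\rho(y+\eps^3y^2/2)$ if $b=0$. The formal calculations of \cite[\S6]{B2} thus rewrite \eqref{eq:Qexp} in powers of $v$ and apply $\Lambda$, which produces our series. Together with Cor.~\ref{cor:linear}, this justifies the calculation of the explicit higher order terms listed there. We have not repeated the computer algebra behind them.
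\end{remark}

\subsection{Expansions of the point probabilities}
Define functions $f_{\varoast,j}\in\DD_{j+1}F_\beta$ by the formal identity
\[
\sum_{j\ge0}\eps^jf_{\varoast,j}=\frac2{\sigma\eps}\sinh\Big(\frac{\sigma\eps\,\partial}2\Big)\Big(F_\beta+\sum_{j\ge1}\eps^j\,\mathcal P_{\varoast,j}F_\beta\Big).
\]
They vanish for odd $j$ unless $\varoast=\boxdot$, and
\begin{equation}\label{eq:f}
f_{\varoast,0}=F_\beta',\quad f_{\varoast,1}=0,\quad f_{\varoast,2}=-\frac{(t^2F_\beta')'}{60}+\Big(\frac{\sigma^2}{24}-\gamma\Big)F_\beta''',\quad f_{\varoast,3}=\frac b6(tF_\beta')'.
\end{equation}

\begin{corollary}\label{cor:local}
Let $u_l:=(\sigma l-2\sqrt N-\delta)N^{-1/6}$. For any fixed $m\ge0$ and $K>0$, uniformly in $l\in\Z$ as $n\to\infty$,
\[
\prob(L_n^\varoast=\sigma l)=\frac\sigma{N^{1/6}}\bigg(\sum_{j=0}^mf_{\varoast,j}(u_l)\,N^{-j/6}+O\big(N^{-(m+1)/6}e^{-K|u_l|}\big)\bigg).
\]
\end{corollary}

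\begin{proof}
By \eqref{eq:table}, the scaled lengths belonging to $l$ and $l-1$ are $u_l\pm\sigma\eps/2$. Subtract the two expansions \eqref{eq:main} of order $m+1$ and apply Taylor's formula at $u_l$. Its remainders are bounded by means of \eqref{eq:Fdecay}.
\end{proof}

\section{Expansions of Expected Value and Variance}\label{sect:moments}

\begin{theorem}\label{thm:moments}
Let $\varphi\in C^\infty(\R)$, and assume that $\varphi$ and each of its derivatives grow at most exponentially. Then, in all four cases and for any fixed $m\ge0$,
\[
\E\,\varphi\bigg(\frac{L_n^\varoast-2\sqrt N-\delta}{N^{1/6}}\bigg)=\sum_{j=0}^mN^{-j/6}\int_{-\infty}^\infty\varphi(u)f_{\varoast,j}(u)\,du+O\big(N^{-(m+1)/6}\big).
\]
\end{theorem}

\begin{proof}
Multiply the expansion of Cor.~\ref{cor:local} by $\varphi(u_l)$ and sum over $l\in\Z$. The $u_l$ form a lattice of spacing $\sigma\eps$, so for large $K$ the remainders add up to $O(\eps^{m+1})$. By \eqref{eq:Fdecay}, each $\varphi f_{\varoast,j}$ is a Schwartz function. By Poisson summation, its Riemann sum differs from its integral by less than any power of $\eps$, uniformly in the position of the lattice.
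\end{proof}

Let $M_{\beta,k}:=\int u^kF_\beta'(u)\,du$. Integration by parts shows that each $\int u^kf_{\varoast,j}(u)\,du$ is a rational linear combination of these moments. Taking $\varphi(u)=u$ and $\varphi(u)=u^2$, and using \eqref{eq:f}, we obtain Conjectures~7.1 and~7.2 of \cite{B2} and their counterparts for permutations.

\begin{corollary}
The quantities $N^{-1/6}(\E L_n^\varoast-2\sqrt N-\delta)$ and $N^{-1/3}\Var L_n^\varoast$ have complete asymptotic expansions, in powers of $N^{-1/6}$ if $\varoast=\boxdot$ and of $N^{-1/3}$ otherwise. The coefficients are rational polynomials in the $M_{\beta,k}$. The expansions begin
\begin{align*}
\E L_n^\varoast&=2\sqrt N+M_{\beta,1}N^{1/6}+\delta+\frac{M_{\beta,2}}{60}N^{-1/6}-\frac{bM_{\beta,1}}6N^{-1/3}+O(N^{-1/2}),\\
\Var L_n^\varoast&=\big(M_{\beta,2}-M_{\beta,1}^2\big)\Big(N^{1/3}-\frac b3N^{-1/6}\Big)+\frac{M_{\beta,3}-M_{\beta,1}M_{\beta,2}}{30}+\frac{\sigma^2}{12}-2\gamma+O(N^{-1/3}).
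\end{align*}
\end{corollary}

\end{document}
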